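\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\begin{document}

\begin{center}
{\bf The Semicircle Law for Polynomial Graphs over Finite Fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Running head: Semicircle Law for Polynomial Graphs
\end{center}

\medskip

{\bf Abstract}: Wigner's semicircle law is proved for the matrices $(\chi(f(x,y)))$. Here $\chi$ is the quadratic character of a finite field of large characteristic, and $f$ is any symmetric polynomial of fixed degree $d\ge2$ whose zero set, viewed as a graph, has no short cycles through a generic point. This covers almost all symmetric polynomials of each degree, as well as the classical modular polynomials. No group is needed to diagonalize the matrices. Terras's semicircle conjecture for the finite upper half plane graphs is also proved, with error $O(q^{-1/6})$, except for one value of the parameter at which it fails.

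\section{Introduction}

This paper proves the semicircle law for a large class of non-random graphs. Let $q$ be odd, let $\chi$ be the quadratic character of $\ff_q$, and let $f\in\ff_q[x,y]$ be symmetric. We study the matrix
\[ A_f=\big(\chi(f(x,y))\big)_{x,y\in\ff_q}. \]
Let $W$ be $q^{-1/2}$ times an eigenvalue of $A_f$ chosen uniformly at random. Throughout, $Z$ has the semicircle density $\frac1{2\pi}\sqrt{4-x^2}$ on $[-2,2]$.

Over a field $F$ of characteristic zero or greater than $d$, call a symmetric polynomial $f$ {\it admissible of degree $d$} if it has degree $d$ in each variable, and over $\overline F$ is squarefree with no non-constant factor in one variable alone. Let $\Gamma_f$ be the graph on $\overline{F(\tau)}\setminus\overline F$, with $\tau$ an indeterminate, in which $z$ and $z'$ are adjacent when $f(z,z')=0$. It is $d$-regular, and has no loops since a symmetric polynomial divisible by $x-y$ is divisible by $(x-y)^2$. The {\it girth} of $f$ is the length of the shortest cycle of $\Gamma_f$. Our main results are the following.

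\begin{theorem}\label{main}
Let $d\ge2$ and $m\ge4$. There are constants $p_0$ and $C$, depending only on $d$ and $m$, with the following property. If $\ff_q$ has characteristic greater than $p_0$, and $f\in\ff_q[x,y]$ is admissible of degree $d$ with girth greater than $m$, then
\[ |\ee W^j-\ee Z^j|\le \frac{C}{\sqrt q},\qquad 1\le j\le m. \]
Hence $\sup_t|\pp(W\le t)-\pp(Z\le t)|\to0$ whenever $d$ is fixed and the characteristic and the girth tend to infinity.
\end{theorem}

\begin{theorem}\label{cor}
Let $d\ge2$, and let $p$ tend to infinity through primes.
\begin{enumerate}
\item If $f\in\zz[x,y]$ is admissible of degree $d$ and has infinite girth over $\qq$, then $W$ converges in distribution to $Z$ for the reductions of $f$ modulo $p$. Examples are the modular polynomial of any prime level, and
\begin{equation}\label{example}
f(x,y)=\prod_{i=1}^d\big((x-3i)(y-3i)-1\big).
\end{equation}
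\item Fix $\epsilon>0$. Among symmetric $f\in\ff_p[x,y]$ of degree at most $d$ in each variable, the proportion with $\sup_t|\pp(W\le t)-\pp(Z\le t)|>\epsilon$ is $O_{d,\epsilon}(1/p)$.
\end{enumerate}
\end{theorem}

Join distinct $x,y\in\ff_q$ when $f(x,y)$ is a non-zero square. For admissible $f$, twice the adjacency matrix of this graph differs from $A_f$ by a matrix of rank one and a matrix of norm at most $d+2$. So these dense graphs obey the semicircle law as well.

We next describe earlier work. Regular graphs of large girth and slowly growing degree have a semicircular limit by McKay's method \cite{Mc}. Soloveychik, Xiang and Tarokh \cite{SXT} construct small families of dense sign matrices, a random member of which has this limit. The closest results are those of Forey, Fres\'an, Kowalski and Wigderson \cite{FFKW1}, \cite{FFKW2}, who give explicit examples with $n$ vertices and degree about $\sqrt n$. Theirs are sum graphs of abelian groups, so the eigenvalues are character sums, to which equidistribution theorems in the tradition of Deligne \cite{De} and Katz \cite{Ka1}, \cite{Ka3} apply. Only special $f$ can be treated in that way. For instance $f=(x-y)^2-1$ gives Kloosterman sums, but in general there is no formula for the eigenvalues of $A_f$. Character sums similar to $\mathrm{tr}\,A_f^j$ occur in Kunisky's work \cite{Kn} on Paley graphs.

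Our main example is the finite upper half plane graph $X_q(\delta,a)$, where $\delta\in\ff_q$ is a non-square and $a\ne0,4\delta$. Its vertices are the $x+y\sqrt\delta\in\ff_{q^2}$ with $y\ne0$, and two of them are adjacent when $(x-x')^2-\delta(y-y')^2=ayy'$. Terras conjectured that the spectrum has a semicircular limit \cite{T1}, \cite{T2}. Chatterjee, Fulman and R\"ollin \cite{CFR} name her conjectures as the long-term goal of their work on graph spectra. Half of the spectrum corresponds to $f=x^2+bxy+y^2$ with $b=a/\delta-2$. In this case of degree two we obtain an error term, with no condition on girth or on the odd characteristic.

\begin{theorem}\label{terras}
Let $q$ be an odd prime power and $a\notin\{0,2\delta,4\delta\}$. Let $W$ be $q^{-1/2}$ times a uniformly chosen eigenvalue of $X_q(\delta,a)$. Then for all $t$,
\[ |\pp(W\le t)-\pp(Z\le t)|\le Cq^{-1/6}, \]
with $C$ an absolute constant. For $a=2\delta$, asymptotically at least half of the eigenvalues are zero.
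\end{theorem}

Kuang \cite{Ku} verified the first two moments, and Chai and Li \cite{CL} proved a Sato-Tate law for these eigenvalues in which $a$ varies. Theorem \ref{terras} concerns a single graph. It is an application of Katz's theory of Mellin transforms \cite{Ka3}, and its qualitative form for the principal series is implicit there.

Theorem \ref{main} needs a different method. We use vanishing cycles to turn the cohomology classes responsible for the main term of $\mathrm{tr}\,A_f^j$ into functions on closed walks in $\Gamma_f$. These functions form a planar algebra. A class beyond those given by non-crossing pairings would produce a random closed walk in a tree which is too unlikely to retrace its steps. The argument uses positivity over $\rr$, which is why the characteristic must be large. We do not compute $p_0$ or $C$, and so obtain no Berry-Ess\'een rate for general $f$.

Section \ref{comb} proves the combinatorial statement about closed walks. Section \ref{geom} constructs the planar algebra and proves Theorems \ref{main} and \ref{cor}. Section \ref{ex} proves Theorem \ref{terras}. Appendix \ref{app} contains an estimate of return probabilities used in Section \ref{comb}.

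\section{Semicircle Law: Combinatorial Part}\label{comb}

Fix $d\ge2$, $m\ge4$, and a $d$-regular bipartite graph $\Gamma$ of girth greater than $m$, possibly infinite or disconnected. Give its two classes of vertices the signs $+$ and $-$. We work in Jones's graph planar algebra \cite{J}, described as follows.

Let $H_n^\epsilon$ be the real vector space with orthonormal basis the walks $(z_0,\dots,z_n)$ with $z_0$ of sign $\epsilon$. For $a+b$ even, an {\it $(a,b)$-box} of sign $\epsilon$ is a linear map $H_b^\epsilon\to H_a^\epsilon$ which preserves both endpoints of walks. Boxes can be composed, transposed, and tensored, the last by concatenating walks. We identify a box with a function on closed walks of length $a+b$, by following the output walk and then the input walk backwards.

The {\it cap} is the $(0,2)$-box sending $(z,y,z)$ to $(z)$, and the {\it cup} is its transpose. The boxes generated linearly by caps, cups and identities are called {\it Temperley-Lieb}. As functions on closed walks of length $2k$, they are the combinations of the indicators $1_\pi$. Here $\pi$ is a non-crossing pairing of the steps, and $1_\pi(w)=1$ when paired steps of $w$ cross the same edge in opposite directions. For $2k\le m$ the $1_\pi$ are linearly independent, since their values on Dyck paths along a fixed geodesic form a triangular matrix.

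A family of vector spaces $P^\epsilon(a,b)$ of boxes is {\it planar} if it contains the Temperley-Lieb boxes and is closed under the three operations. Cups and caps move steps between input and output. So membership in the family depends only on the function on closed walks, and is preserved by cyclic shifts of time. Given this, closure under transposition is equivalent to closure under reversal of time.

\begin{theorem}\label{rigid}
Let $P$ be a planar family such that, for both signs $\epsilon$,
\begin{enumerate}
\item[(i)] $P^\epsilon(1,1)$ consists of scalars;
\item[(ii)] for each vertex $z$ of sign $\epsilon$, the only element of $P^\epsilon(2,2)$ which kills all the walks $(z,y,z)$ is zero.
\end{enumerate}
Then every element of $P^\epsilon(a,b)$ with $a+b\le m$ is Temperley-Lieb.
\end{theorem}

{\it Remarks:}
\begin{enumerate}
\item Hypothesis (ii) cannot be dropped, as one sees from the boxes invariant under all sign-preserving automorphisms of a tree.
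\item A result of a similar flavor for free orthogonal quantum groups is in \cite{Ch}. The semicircle law for the characters of those quantum groups is due to Banica \cite{Ba}.
\end{enumerate}

We recall some facts about Jones-Wenzl projections \cite{We}. Define polynomials by $U_0=1$, $U_1(x)=x$, and $U_{n+1}=xU_n-U_{n-1}$. Let $E_i$ be a cap followed by a cup at time $i$, and let $\Pi_n$ be the orthogonal projection of $H_n^\epsilon$ onto the common kernel of $E_1,\dots,E_{n-1}$. Then
\[ \Pi_{n+1}=\Pi_n\otimes1-\frac{U_{n-1}(d)}{U_n(d)}(\Pi_n\otimes1)E_n(\Pi_n\otimes1). \]
Thus $1-\Pi_n$ is a combination of non-empty products of the $E_i$. Any Temperley-Lieb $(n,n)$-box $X$ with $X=\Pi_nX\Pi_n$ is a multiple of $\Pi_n$.

Properly color the edges of the $d$-regular tree with $d$ colors. Walks in the tree which are at a given vertex at a given time then correspond to words, and so do walks in $\Gamma$, by lifting. The formula
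\[ \nu_n(w)=\langle\Pi_nw,w\rangle/U_n(d) \]
defines a probability measure on words of length $n$, invariant under reversal. Since partial traces of $\Pi_n$ are multiples of $\Pi_{n-1}$, any $n'$ consecutive letters have law $\nu_{n'}$. From the recursion, two consecutive letters agree with probability $1/(d+1)$. A constant word $w$ of length three has $\langle\Pi_3w,w\rangle=(d-1)/(d+1)>0$.

\begin{lemma}\label{return}
For a walk in the tree with law $\nu_{2r}$, let
\[ \alpha_r=\pp(z_0\in\{z_1,\dots,z_{2r}\}),\qquad \beta_r=\pp(z_{2r}=z_0). \]
If $d\ge3$, then $\alpha_r+\beta_r\le\frac12$ for all $r\ge1$.
\end{lemma}

Lemma \ref{return} is proved in Appendix \ref{app}.

\medskip

{\sc Proof of Theorem \ref{rigid}} Suppose not, and let $2k\le m$ be minimal such that some $v_0\in P^\epsilon(0,2k)$, of either sign, is not Temperley-Lieb. By (i), $k\ge2$. Put $v=v_0\Pi_{2k}$. By minimality $v_0-v$ is Temperley-Lieb, so $v\ne0$.

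To {\it contract} a function at time $i$ is to restrict it to walks with $z_{i-1}=z_{i+1}$ and sum over $z_i$. The contractions of $v$ at times $1,\dots,2k-1$ vanish. Its contraction at time $0$ is a Temperley-Lieb $(0,2k-2)$-box fixed by $\Pi_{2k-2}$, so it vanishes too.

\smallskip
{\it Case 1: $k=2$.} View $v(z,y,z',y')$ as a $(2,2)$-box $V$ on walks from $z$ to $z'$. By (ii), $P^\epsilon(2,2)$ is finite dimensional. Hence $VV^t$ is a positive combination of non-zero orthogonal projections $Q\in P^\epsilon(2,2)$, each with $QE_1=0$.

Fix such a $Q$. If $z'\ne z$, then $(z,y,z')$ is the only walk of length two with its endpoints, so the diagonal entry of $Q$ there is $0$ or $1$. Let $n(z,y)$ be the number of $z'\neq z$ for which it is $1$. The diagonal entry $c(z,y)$ at $(z,y,z)$ lies in $[0,1-1/d]$, because $Q\le\Pi_2$. The partial trace of $Q$ is $n(z,y)+c(z,y)$, which is constant by (i). So its integer part $n$ and its fractional part $c$ are both constant.

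Suppose $n=0$. Shift $Q$ by one step, so that it acts on walks from $y$ to $y'$. On the walks $(y,z,y)$ the shifted box is $c$ times the identity, so by (ii) it equals $c$ times the identity. This says that $Q=cE_1$, and then $Q=Q^2=cQE_1=0$, which is false. Hence $n\ge1>c$. Adding over the projections $Q$ gives, for each edge $(z,y)$,
\[ \sum_{z'\ne z}v(z,y,z',y)^2>\sum_{y'}v(z,y,z,y')^2 . \]
The same argument applies to $\tilde v(y,z,y',z')=v(z,y,z',y')$, which is a shifted reversal of $v$. It gives
\[ \sum_{y'\ne y}v(z,y,z,y')^2>\sum_{z'}v(z,y,z',y)^2 . \]
These two inequalities are incompatible.

\smallskip
{\it Case 2: $k\ge3$.} Choose a vertex $o$ at which $v$ is not identically zero. Let $w=(z_i)_{i\in\zz/2k}$ be a random closed walk with $z_0=o$, chosen with probability proportional to $v(w)^2$. By the girth assumption it lifts to a closed walk in the tree.

We claim that any $n\le k-1$ consecutive steps, whose closed time interval contains $0$, have law $\nu_n$. Indeed, view $v$ as an $(n,2k-n)$-box $V$ whose output consists of these steps. Then $V=\Pi_nV$, and $VV^t$ is Temperley-Lieb by minimality of $k$. So $VV^t$ is a multiple of $\Pi_n$, and comparing diagonal entries proves the claim.

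If $d=2$, the tree is $\zz$. The vanishing of the contractions says that $v$ changes sign when adjacent left and right steps are exchanged. So $w$ is uniform among closed walks, and $\pp(z_2=z_0)=k/(2k-1)$. The claim gives $1/3$ instead, a contradiction.

Now let $d\ge3$, and write $k=2r+1$ or $k=2r+2$. A closed walk in a tree must cross its first edge again in the opposite direction. So $z_l=z_1$ and $z_{l+1}=z_0$ for some odd $l$ with $-k\le l<k$. Therefore one of the events
\[ z_0\in\{z_1,\dots,z_{2r}\},\quad z_1\in\{z_{1-2r},\dots,z_0\},\quad z_{-2r}=z_0,\quad z_{2r+1}=z_1 \]
occurs, the last being needed only for even $k$. By the claim, their probabilities are $\alpha_r,\alpha_r,\beta_r$ and, for even $k$, $\beta_r$.

For $k=3$ this gives $1\le3/(d+1)$, which is false. For $k\ge4$ the first two events overlap with positive probability, since the three steps between times $-1$ and $2$ have law $\nu_3$. Hence $1<2\alpha_r+2\beta_r$, contrary to Lemma \ref{return}. \hfill$\Box$

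\section{Semicircle Law: Geometric Part}\label{geom}

This section proves Theorems \ref{main} and \ref{cor}. Let $X_j\subset\mathbb A^j$ be the open set where $\prod_{i\in\zz/j}f(x_i,x_{i+1})\ne0$, and let $\cL$ be the rank one local system on $X_j$ defined by the square root of this product.

For a non-crossing pairing $\pi$ of the $j$ steps, let $Y_\pi\subset X_j$ be the closed subvariety on which $(x_a,x_{a+1})=(x_{b+1},x_b)$ whenever steps $a$ and $b$ are paired. It is open and dense in $\mathbb A^{j/2+1}$. The product is the square of a polynomial on $Y_\pi$, so $\cL$ is trivial there.

\begin{prop}\label{top}
Let $f\in\cc[x,y]$ be admissible of degree $d\ge2$, with girth greater than $m\ge4$. For $1\le j\le m$, one has $H^i_c(X_j,\cL)=0$ for $i>j+2$, and the restriction map
\[ H_c^{j+2}(X_j,\cL)\longrightarrow\bigoplus_\pi H_c^{j+2}(Y_\pi) \]
is an isomorphism. For odd $j$ the right side is zero.
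\end{prop}

We use sheaves of real vector spaces, and refer to \cite{BBD} for perverse sheaves. Let $F\subset\cc$ be a countable algebraically closed field containing the coefficients of $f$, and fix $\tau\in\cc\setminus F$. Then $\Omega=\overline{F(\tau)}\setminus F\subset\cc$ is the vertex set of $\Gamma_f$.

Each $z\in\Omega$ is the value at $\tau$ of a unique germ of algebraic function over $F$. Since $\tau$ is transcendental, this germ has non-zero derivative. Evaluating it at $\tau+u$ therefore defines a local coordinate $u$ at $z$. Write $u',u''$ for the corresponding coordinates at $z',z''$. A point $(z,z')\in\Omega^2$ lies on exactly one irreducible curve defined over $F$, and near that point the curve is $u'=u$.

Let $\cD$ be the bounded derived category of complexes on $\cc^2$ which are constructible for a stratification defined over $F$. It is monoidal under
\[ M*N=Rp_{13!}(p_{12}^*M\otimes p_{23}^*N), \]
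with unit $\one=\Delta_*\rr$, where $\Delta$ is the diagonal. We shift the perverse $t$-structure on $\cD$ by one, so that $\one$ is perverse. Let $L$ be the local system defined by $\sqrt f$, extended by zero. Then $K=L[1]$ is perverse. Write $K^n$ for its convolution powers.

For $z,z'\in\Omega$ put
\[ \Phi_{zz'}(M)=\big(R\Gamma_{\{\mathrm{Re}(u'-u)\ge0\}}M\big)_{(z,z')}. \]
Near $(z,z')$ the complex $M$ is pulled back from a disc by $u'-u$. So $\Phi_{zz'}(M)$ is the complex of vanishing cycles at $z'$ of $M|_{\{z\}\times\cc}$, and $\Phi_{zz'}$ is $t$-exact. Note that $\Phi_{zz'}(K)$ is a line if $z,z'$ are adjacent, and is zero otherwise.

\begin{lemma}\label{product}
The product of sections with supports gives natural isomorphisms
\[ \bigoplus_{z'\in\Omega}\Phi_{zz'}(M)\otimes\Phi_{z'z''}(N)\cong\Phi_{zz''}(M*N), \]
compatible with associativity and units. If $\sigma(x,y)=(y,x)$, there are natural isomorphisms $s:\Phi_{zz'}(M)\to\Phi_{z'z}(\sigma^*M)$ which reverse the order of products.
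\end{lemma}

\begin{proof}
Let $G$ be $M(x,t)\otimes N(t,y)$, extended by zero to $t\in\pp^1$. By proper base change, $\Phi_{zz''}(M*N)$ is the cohomology of $R\Gamma_{\{\mathrm{Re}(u''-u)\ge0\}}G$ on the line $x=z$, $y=z''$.

If $t\notin\Omega$, the only curve over $F$ which can pass through $(z,t)$ or $(t,z'')$ is a line on which $t$ is constant. Then $G$ is locally pulled back from the $t$-line, and the stalk at $t$ vanishes. If $t=z'\in\Omega$, then $G$ is locally pulled back from an external product in the coordinates $u'-u$ and $u''-u'$, whose sum is $u''-u$. The Thom-Sebastiani theorem \cite{Ma} says that the product map identifies the vanishing cycles of an external product, for the sum of the coordinates, with the tensor product of the vanishing cycles. This proves the formula. The compatibilities are those of the product of sections.

The map $\sigma$ replaces the half space by its opposite. As $\theta$ goes from $0$ to $\pi$, the stalks defined by $\mathrm{Re}(e^{i\theta}(u'-u))\ge0$ form a locally constant family, and so do the product maps. Transport along this family defines $s$.
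\end{proof}

Call $M$ {\it negligible} if all $\Phi_{zz'}(M)$ vanish. This holds if $M$ has locally constant cohomology on $O\times O$, where $O$ is the complement of a finite subset of $F$. Let $\cP$ be the quotient of the abelian category of perverse objects by the negligible ones. By Lemma \ref{product}, the negligible objects form an ideal, and a convolution of perverse objects has negligible perverse cohomology outside degree zero. So $\cP$ is monoidal, and $\Phi$ is an exact faithful monoidal functor on it.

{\it Remark:} For convolution on commutative groups, such a quotient goes back to Gabber and Loeser \cite{GL}, and microlocal stalks are used as tensor functors by Kr\"amer \cite{Kr}. Our category has no commutativity constraint, so no Tannakian group is available. Theorem \ref{rigid} takes its place.

\begin{lemma}\label{inject}
For all $n$ and $x\in\cc$, the restriction of $K^n$ to $\{x\}\times\cc$ has no cohomology in positive degrees, and its cohomology in degree zero has finite support. A non-zero morphism $K^n\to\one$ in $\cD$ is non-zero on $\Phi_{zz}$ for every $z\in\Omega$.
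\end{lemma}

\begin{proof}
The complexes on $\cc$ with the stated property form the perverse subcategory ${}^pD^{\le0}$. They are built by extensions from non-negative shifts of skyscrapers and of objects $\cF[1]$, with $\cF$ a sheaf. Convolving a skyscraper with $K$ gives a sheaf in degree $-1$. Convolving $\cF[1]$ with $K$ gives a complex whose stalk at $y$ in degree $i$ is $H_c^{i+2}(\cc,\cF\otimes L(\cdot,y))$. This vanishes for $i>0$. It vanishes for $i=0$ if $f(\cdot,y)$ has a simple root near which $\cF$ is locally constant, and this is so for all but finitely many $y$. The first assertion follows by induction.

A morphism $K^n\to\one$ is thus a map of sheaves $\mathcal H^0(\Delta^*K^n)\to\rr$. If it is non-zero, it is non-zero on an open set. It is then non-zero wherever its source is locally constant, and in particular at $z$. Restricting to $\{z\}\times\cc$ gives a non-zero morphism from an object of ${}^pD^{\le0}$ to the skyscraper at $z$. This is surjective on ${}^pH^0$, hence on vanishing cycles.
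\end{proof}

\begin{lemma}\label{square}
In $\cP$ one has $\mathrm{End}(K)=\rr$. The object $K^2$ is semisimple, and each of its simple summands $S$ has $\Phi_{zz}(S)\ne0$ for every $z\in\Omega$.
\end{lemma}

\begin{proof}
The monodromy of $L$ at smooth points of $f=0$ is $-1$. So away from finitely many points $K$ is the intermediate extension of a rank one local system. This proves the first assertion.

Choose $O$ as above so that, for $x\in O$, the polynomial $f(x,\cdot)$ has $d$ distinct roots and $\partial f/\partial x$ vanishes at none of them. Let $g:\mathcal C\to O\times O$ be the family of double covers of $\pp^1$ given by
\[ w^2=f(x,t)f(t,y). \]
The two branch divisors are smooth and transversal. So the singularities of $\mathcal C$ have the form $w^2=ab$, and $\mathcal C$ is a rational homology manifold. By the decomposition theorem \cite{BBD}, the anti-invariant part of $Rg_*\rr[2]$ is a sum of shifted simple perverse sheaves. It differs from $K^2|_{O\times O}$ by the contribution of $t=\infty$, which is locally constant. Hence $K^2$ is semisimple in $\cP$.

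Let $S$ be a non-negligible simple summand. If $S$ is supported on a curve, it lies generically in degree zero. So over that curve the fibers of $g$ have anti-invariant $H^2$, and are reducible. This means that $f(x,\cdot)$ and $f(y,\cdot)$ have the same roots. The curve meets $\Omega^2$ and $\Gamma_f$ has no $4$-cycles, so the curve is the diagonal. Thus $\Phi_{zz}(S)\neq0$.

Otherwise $S$ is the intermediate extension of a summand $\mathcal V'$ of the local system $\mathcal V=R^1g_*\rr$, which has generic rank $2d-2$. Then $\Phi_{zz}(S)\cong(\mu-1)\mathcal V'$, where $\mu$ is the monodromy about the diagonal. The fiber at $(z,z)$ consists of two rational curves meeting in $d$ nodes. Its vanishing cycles $\gamma_1,\dots,\gamma_d$ are disjoint and span a space of dimension $d-1$. By the Picard-Lefschetz formula,
\[ \mu-1=\pm2\sum_i\langle\cdot,\gamma_i\rangle\gamma_i . \]
This operator has square zero and rank $d-1$, so its kernel equals its image. The same then holds on the summand $\mathcal V'\ne0$, and so $(\mu-1)\mathcal V'\ne0$.
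\end{proof}

{\sc Proof of Proposition \ref{top}} One has $H_c^i(X_j,\cL)=H_c^{i-j}(\cc,\Delta^*K^j)$. By Lemma \ref{inject} this vanishes for $i>j+2$. By Verdier duality,
\begin{equation}\label{dual}
H_c^{j+2}(X_j,\cL)^*=\mathrm{Hom}_{\cD}(K^j,\one).
\end{equation}
Since $L(x,t)\otimes L(t,x)$ is constant where $f\ne0$, restriction to $x=y$ followed by integration over $t$ defines a non-zero morphism $\ev:K^2\to\one$.

Let $\Gamma$ be the bipartite double cover of $\Gamma_f$, with vertex set $\Omega\times\{\pm\}$. Consider an edge from $(z,+)$ to $(z',-)$. Near $(z,z')$ one has $f=h\cdot(u'-u)$ with $h$ a unit. A choice of $\sqrt h$ identifies $L$ near $(z,z')$, and by symmetry near $(z',z)$, with the local system of $\sqrt{u'-u}$. It therefore identifies the following data with those of a model which does not depend on the edge:
\begin{itemize}
\item the lines $\Phi_{zz'}(K)$ and $\Phi_{z'z}(K)$;
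\item the two maps $s$ between them;
\item the two pairings between them induced by $\ev$.
\end{itemize}
The pairings are indeed local, since restriction to $x=y$ turns a class at $t=z'$ into an element of $H^2_{\{z'\}}(\pp^1)=\rr$, and integration returns this number.

Fix a basis vector in each of the two lines of the model. This attaches a vector to each oriented edge of $\Gamma$. By Lemma \ref{product} it identifies $\bigoplus_{z,z'}\Phi_{zz'}(K^n)$ with $H_n^\epsilon$, for either sign $\epsilon$. Let $P^\epsilon(a,b)$ be the space of boxes induced by $\mathrm{Hom}_{\cP}(K^b,K^a)$. We check that this family is planar.

It contains the identities and is closed under composition and tensor product. By the choice of bases, $\ev$ induces $c_\epsilon$ times the cap of sign $\epsilon$, and $c_\epsilon\ne0$ by Lemma \ref{inject}. By Lemma \ref{square}, $\ev$ has a section $\eta:\one\to K^2$ in $\cP$, and $(\ev*1)(1*\eta)$ is a scalar. On an edge $(z,y)$ with $z$ of sign $\epsilon$, this scalar is $c_\epsilon\,\eta(y,z,y)$. So $\eta$ induces a non-zero multiple of the cup of each sign. Finally, $s$ sends the vector of a closed walk to that of its reversal, times a non-zero constant depending only on the length and sign. So applying $\sigma^*$ to morphisms $K^n\to\one$ shows that the family is closed under reversal of time.

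Lemma \ref{square} gives hypotheses (i) and (ii) of Theorem \ref{rigid}. For (ii), note that the image of a non-zero endomorphism of $K^2$ contains a simple summand.

Let $j\le m$ be even. By Theorem \ref{rigid} and Lemma \ref{inject}, the space \eqref{dual} embeds in the span of the $1_\pi$. Iterating $\ev$ according to $\pi$ gives a morphism which induces a non-zero multiple of $1_\pi$. These morphisms therefore form a basis. Under \eqref{dual} they are, up to sign, restriction to $Y_\pi$ followed by integration. This proves the result for even $j$.

For odd $j\le m$, the graph $\Gamma_f$ has no closed walk of length $j$. So $\Phi_{zz}(K^j)=0$, and \eqref{dual} vanishes by Lemma \ref{inject}. \hfill$\Box$

\medskip

{\sc Proof of Theorem \ref{main}} Let $\mathcal B$ be the affine space over $\zz[1/d!]$ of symmetric polynomials of degree at most $d$ in each variable. Let $\mathcal B_m$ be the set of its points at which $f$ is admissible of degree $d$ and has girth greater than $m$. There is an $n$-cycle in $\Gamma_f$ exactly when infinitely many $x_0$ in the algebraic closure of the residue field extend to distinct $(x_i)_{i\in\zz/n}$ with all $f(x_i,x_{i+1})=0$. So $\mathcal B_m$ is constructible, by Chevalley's theorem.

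The varieties $X_j$ and $Y_\pi$, and the sheaf $\cL$ with coefficients in $\qq_2$, are defined over $\mathcal B$. The groups $H_c^i(X_j,\cL)$ of the geometric fibers are the stalks of constructible sheaves on $\mathcal B$. In particular their dimensions are bounded in terms of $d$ and $j$. Restriction to the $Y_\pi$, followed by the trace maps, is a morphism of such sheaves, with stalks
\begin{equation}\label{cycle}
H_c^{j+2}(X_j,\cL)\longrightarrow\bigoplus_\pi\qq_2(-j/2-1).
\end{equation}
Hence the set of points of $\mathcal B_m$ at which the conclusion of Proposition \ref{top} fails is constructible. It has no point of characteristic zero, by that proposition and the comparison of \'etale and singular cohomology. It therefore lies over finitely many primes. Take $p_0>d$ larger than all of them.

The trace formula gives
\[ \mathrm{tr}\,A_f^j=\sum_i(-1)^i\,\mathrm{tr}\big(\mathrm{Frob}_q\mid H_c^i(X_j,\cL)\big). \]
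By Deligne's theorem \cite{De}, the eigenvalues on $H_c^i$ have modulus at most $q^{i/2}$. The terms with $i>j+2$ vanish. By \eqref{cycle}, the term $i=j+2$ is $q^{j/2+1}$ times the number of non-crossing pairings, and this number is $\ee Z^j$. Dividing by $q^{j/2+1}$ gives the bound. The last assertion follows by the method of moments, since $Z$ is bounded and has a continuous distribution function. \hfill$\Box$

\medskip

{\sc Proof of Theorem \ref{cor}} For part 1, constructibility of $\mathcal B_m$ shows that for each $m$ the reduction of $f$ lies in $\mathcal B_m$ for all large $p$. So Theorem \ref{main} applies.

For the modular polynomial of prime level $\ell$, a cycle of length $n$ would give an elliptic curve with transcendental $j$-invariant and an endomorphism with cyclic kernel of order $\ell^n$. This is impossible. For \eqref{example}, the involutions $x\mapsto3i+1/(x-3i)$ exchange the interiors and exteriors of $d$ disjoint discs. So they generate a free product of groups of order two. This group acts freely on transcendental numbers, and hence $\Gamma_f$ is a union of trees.

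For part 2, consider pairs $(f,x)$ over $\cc$ such that the ball of radius $m$ about $x$, in the graph on $\cc$ defined by $f=0$, is a ball in the $d$-regular tree. This condition holds in a classical neighborhood of the pair formed by \eqref{example} and a transcendental $x$. So it holds for a pair with algebraically independent coordinates. Thus $\mathcal B_m$ contains the generic point of $\mathcal B$, and hence the complement of a hypersurface. Its complement contains a proportion $O_{d,m}(1/p)$ of the $\ff_p$-points. Now choose $m$ large in terms of $\epsilon$ and apply Theorem \ref{main}. \hfill$\Box$

\section{Example: Spectrum of finite upper half plane graphs}\label{ex}

This section proves Theorem \ref{terras}. Put $b=a/\delta-2$. Let $T$ be either one-dimensional torus over $\ff_q$, so that $T(\ff_q)$ is $\ff_q^\times$ or the group of elements of norm one in $\ff_{q^2}$. For a character $\omega$ of $T(\ff_q)$ set
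\[ \lambda_\omega=\sum_{u\in T(\ff_q)}\omega(u)\chi(u+u^{-1}+b). \]
Apart from $q+1$ of them, the $q(q-1)$ eigenvalues of $X_q(\delta,a)$ are indexed by the pairs $\{\omega,\omega^{-1}\}$ with $\omega^2\ne1$. They are $-\lambda_\omega$ with multiplicity $q+1$ for the split torus, and $\lambda_\omega$ with multiplicity $q-1$ for the non-split torus. The second formula is due to Soto-Andrade; see \cite{Ka2}, \cite{Ku} and \cite{T1}.

Let $\cL_\omega$ be the character sheaf of $\omega$. Geometrically it is a Kummer sheaf on $\mathbb G_m$ of the same order as $\omega$. We use the following results from Chapters 2--4, 8 and 16 of \cite{Ka3}.

\begin{enumerate}
\item[(K1)] The perverse sheaves on $\mathbb G_m$ with no shifted Kummer sheaf as a geometric subobject or quotient form a Tannakian category under middle convolution. The dimension is the Euler characteristic. Middle convolution preserves purity of weight zero.
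\item[(K2)] Let $N$ be irreducible and pure of weight zero. If $N\otimes\cL_\omega$ has no inertia invariants at $0$ and $\infty$, then $M\mapsto H_c^0(M\otimes\cL_\omega)$ is a fiber functor on the category generated by $N$, with values pure of weight zero.
\item[(K3)] If $N$ is pure of weight zero, geometrically irreducible, and not geometrically isomorphic to a non-trivial translate of itself, then the identity component of its geometric Tannakian group acts irreducibly.
\item[(K4)] Let $\cG[1]$ be pure of weight zero. On Deligne's fiber functor, the Frobenius eigenvalues of non-zero weight correspond to the unipotent Jordan blocks of $\cG$ at $0$ and $\infty$. A block of size $e$ gives weight $-e$ at $0$ and weight $e$ at $\infty$.
\end{enumerate}

Middle convolution, the action of the symmetric groups on convolution powers, and the K\"unneth maps behind (K2) are defined on $T$ over $\ff_q$. So they commute with Frobenius for both tori. Statements about weights and ranks can be checked over $\ff_{q^2}$, where $T$ splits.

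\begin{lemma}\label{cheb}
Let $b\ne0,\pm2$. Then $|\lambda_\omega|\le2\sqrt q$ when $\omega^2\ne1$, and for $n\ge1$,
\[ \Big|\sum_{\omega^2\ne1}U_n(\lambda_\omega/\sqrt q)\Big|\le\frac{q+1}{\sqrt q}\cdot\frac{n(n+1)}2+2(n+1). \]
\end{lemma}

\begin{proof}
Let $\cF$ be the rank one sheaf with trace function $\chi(u+u^{-1}+b)$, and let $N=\cF(1/2)[1]$. It is tame, with monodromy of order two at $0$, $\infty$ and the two distinct roots $\rho,\rho^{-1}$ of $u^2+bu+1$. So $N$ is pure of weight zero, geometrically irreducible, and of dimension two.

A non-trivial translation preserving $\{\rho,\rho^{-1}\}$ would force $\rho^2=-1$, that is $b=0$. Also $N$ is self-dual, since $\cF$ has order two and is invariant under $\iota(u)=u^{-1}$. By (K3) its geometric group is $\mathrm{SL}_2$. Hence $S_n=\mathrm{Sym}^nN$ is geometrically irreducible of dimension $n+1$. For $n\ge1$ it is not punctual, so $S_n=\cG_n[1]$ with $\cG_n$ a middle extension of some rank $r_n$. Its trace function $t_n$ satisfies $|t_n(1)|\le r_n/\sqrt q$.

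We now bound $r_n$. Geometrically, the middle convolution of $N$ and $S_n$ is $S_{n+1}\oplus S_{n-1}$. Its stalk at a general point $t$ is the image of $H_c^1\to H^1$ for the sheaf $\cG_n(u)\otimes\cF(t/u)$ on $\mathbb G_m$. The Euler characteristic formula gives $\dim H_c^1=n+1+2r_n$. The kernel is the sum of the inertia invariants at $0$ and $\infty$, which have the same dimensions as those of $\cG_n\otimes\cL_\chi$.

By (K4), $N\otimes\cL_\chi$ has Frobenius weights $-1$ and $1$. So its symmetric power $S_n\otimes\cL_\chi$ has weights $-n,-n+2,\dots,n$. By (K4) again, the kernel has dimension at least $n$. Thus
\[ r_{n+1}+r_{n-1}\le2r_n+1,\qquad r_0=0,\quad r_1=1, \]
and so $r_n\le n(n+1)/2$.

Let $\omega_0$ be the character of order two. For $\omega\ne\omega_0$, (K2) applies. Poincar\'e duality gives a non-degenerate pairing $\int\xi\cup\iota^*\xi'$ on $H_c^1(\cF\otimes\cL_\omega)$. The pairing of coefficients is symmetric, as one sees at the fixed point $u=1$, so the pairing on $H^1_c$ is alternating. Hence Frobenius on $H_c^0(N\otimes\cL_\omega)$ has determinant $1$. Its trace is $-\lambda_\omega/\sqrt q$, and its eigenvalues have modulus one. This proves the first assertion, and shows that
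\[ \sum_u\omega(u)t_n(u)=U_n(-\lambda_\omega/\sqrt q),\qquad\omega\ne\omega_0. \]

For every $\omega$, the cohomology of $S_n\otimes\cL_\omega$ with compact support lies in degree zero, has dimension $n+1$, and has weights at most zero. So the left side has modulus at most $n+1$ for $\omega=1$ and $\omega=\omega_0$. Its sum over all $\omega$ is $|T(\ff_q)|\,t_n(1)$. Since $U_n(-x)=(-1)^nU_n(x)$, the result follows.
\end{proof}

{\sc Proof of Theorem \ref{terras}} For a random variable $Y$ with values in $[-2,2]$ and an integer $R\ge1$, the Erd\H os-Tur\'an inequality for the semicircle law \cite{N} states that
\[ \sup_t|\pp(Y\le t)-\pp(Z\le t)|\le C\Big(\frac1R+\sum_{n=1}^R\frac{|\ee U_n(Y)|}n\Big). \]
We may assume $q\ge5$. Take $Y=\pm\lambda_\omega/\sqrt q$, with $\omega$ uniform among the characters of one torus with $\omega^2\ne1$. By Lemma \ref{cheb} the right side is $O(R^{-1}+R^2q^{-1/2})$, which is $O(q^{-1/6})$ for $R=\lceil q^{1/6}\rceil$. Outside an event of probability $O(1/q)$, the law of $W$ is a mixture of two such laws. This proves the bound.

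If $a=2\delta$, then $b=0$, and replacing $u$ by $-u$ gives $\lambda_\omega=\omega(-1)\chi(-1)\lambda_\omega$. So $\lambda_\omega=0$ for half of the characters of each torus. \hfill$\Box$

\appendix
\section{Return Probability Computations}\label{app}

{\sc Proof of Lemma \ref{return}} Since $\alpha_1=\beta_1=1/(d+1)$, we may assume $r\ge2$. Let $B$ be the adjacency operator of the tree, which has norm $2\sqrt{d-1}$. The recursion for $\Pi_n$ shows that its trace on walks from $z$ to $z'$ is $U_n(B)_{zz'}$. Therefore
\begin{equation}\label{beta}
\beta_r=\frac{U_{2r}(B)_{zz}}{U_{2r}(d)}\le\frac{(B^{2r})_{zz}}{U_{2r}(d)},
\end{equation}
where the inequality holds because diagonal entries of $\Pi_{2r}$ are at most one.

Let $a_j$ be the probability that the first return occurs at time $2j$. For such a walk $w$, the distance from $z_0$ is a Dyck path which touches zero only at its ends. The number of these paths is the Catalan number $C_{j-1}$, and each comes from $d(d-1)^{j-1}$ walks. The walk backtracks at every peak of the path. The projections $1-E_i/d$ at the peaks act on disjoint pairs of letters, and their product dominates $\Pi_{2j}$. Hence $\langle\Pi_{2j}w,w\rangle\le(1-1/d)^{\#\mathrm{peaks}}$, and
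\begin{equation}\label{first}
a_j\le\frac{d(d-1)^{j-1}}{U_{2j}(d)}\sum_{\mathrm{paths}}(1-1/d)^{\#\mathrm{peaks}}.
\end{equation}
We also use the recursion $U_{2j+2}(d)=(d^2-2)U_{2j}(d)-U_{2j-2}(d)$.

\smallskip
{\it The case $d\ge4$.} Here $U_{2j+2}(d)\ge(d^2-3)U_{2j}(d)$ and $(d-1)/(d^2-3)\le3/13$. Keeping one peak in \eqref{first} gives
\[ \alpha_r\le\frac1{d+1}\sum_{i\ge0}C_i\Big(\frac3{13}\Big)^i\le\frac15\cdot\frac2{1+13^{-1/2}}<0.32 . \]
Since $\|B\|^2\le d^2-3$, the right side of \eqref{beta} decreases in $r$. So
\[ \beta_r\le \frac{d(2d-1)}{d^4-3d^2+1}\le\frac{28}{209}<0.14, \]
and $\alpha_r+\beta_r<0.46$.

\smallskip
{\it The case $d=3$.} For $j=1,\dots,5$, the values of $U_{2j}(3)$ are $8$, $55$, $377$, $2584$, $17711$, and those of $(B^{2j})_{zz}$ are $3$, $15$, $87$, $543$, $3543$. So \eqref{beta} and \eqref{first} give
\[ \beta_2=\tfrac7{55},\quad\beta_3=\tfrac{29}{377},\quad\beta_4=\tfrac{130}{2584},\quad\beta_5=\tfrac{611}{17711}, \]
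\[ a_1=\tfrac14,\quad a_2\le\tfrac4{55},\quad a_3\le\tfrac{40}{3\cdot377},\quad a_4\le\tfrac{496}{9\cdot2584}. \]
Thus $\alpha_2+\beta_2\le0.45$, and $\alpha_r+\beta_r<0.38+0.08$ for $r=3,4$.

For $r\ge5$, let
\[ e(x)=\sum_{j\ge1}(2x)^j\sum_{\mathrm{paths}}(2/3)^{\#\mathrm{peaks}}. \]
Removing the first and last steps of a path shows that $e=2x\big(\frac23+\frac e{1-e}\big)$, and $e(x)$ is the limit of the iterates of this map starting from $0$. At $x=0.146$ the map is increasing and sends $0.36$ to a smaller number. So $e(0.146)\le0.36$. By induction $U_{2j+2}(3)\ge6.85\,U_{2j}(3)$, and so $1/U_{2j}(3)\le(0.146)^{j-1}/8$. Then \eqref{first} gives
\[ \alpha_r\le\frac3{16}\cdot\frac{0.36}{0.146}<0.463 . \]

It remains to bound $\beta_r$. For $2\le|\lambda|\le3$, the ratio $U_{2r}(\lambda)/U_{2r}(3)$ is non-increasing in $r$, because $U_{n+1}/U_n$ is increasing on $[2,\infty)$. For $|\lambda|\le2$ and $r\ge5$, its modulus is at most $U_{10}(2)/U_{10}(3)=11/17711$. Integrating against the spectral measure of $B$ gives
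\[ \beta_r\le\beta_5+\frac{22}{17711}<0.036 . \]
Hence $\alpha_r+\beta_r<0.499$. \hfill$\Box$

\begin{thebibliography}{FFKW2}

\bibitem[Ba]{Ba} Banica, T., Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$, {\it C. R. Acad. Sci. Paris S\'er. I} {\bf 322} (1996), 241-244.

\bibitem[BBD]{BBD} Beilinson, A., Bernstein, J., and Deligne, P., {\it Faisceaux pervers}, Ast\'erisque 100, 1982.

\bibitem[CL]{CL} Chai, C.-L. and Li, W.-C. W., Character sums, automorphic forms, equidistribution, and Ramanujan graphs II: Eigenvalues of Terras graphs, {\it Forum Math.} {\bf 16} (2004), 631-661.

\bibitem[CFR]{CFR} Chatterjee, S., Fulman, J., and R\"ollin, A., Exponential approximation by Stein's method and spectral graph theory, {\it ALEA Lat. Am. J. Probab. Math. Stat.} {\bf 8} (2011), 197-223.

\bibitem[Ch]{Ch} Chirvasitu, A., Topological generation results for free unitary and orthogonal groups, {\it Internat. J. Math.} {\bf 31} (2020).

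\bibitem[De]{De} Deligne, P., La conjecture de Weil II, {\it Publ. Math. IH\'ES} {\bf 52} (1980), 137-252.

\bibitem[FFKW1]{FFKW1} Forey, A., Fres\'an, J., Kowalski, E., and Wigderson, Y., Spectrally indistinguishable pseudorandom graphs, arXiv:2511.21351 (2025).

\bibitem[FFKW2]{FFKW2} Forey, A., Fres\'an, J., Kowalski, E., and Wigderson, Y., Jacobian graphs, arXiv:2603.13198 (2026).

\bibitem[GL]{GL} Gabber, O. and Loeser, F., Faisceaux pervers $\ell$-adiques sur un tore, {\it Duke Math. J.} {\bf 83} (1996), 501-606.

\bibitem[J]{J} Jones, V. F. R., The planar algebra of a bipartite graph, in {\it Knots in Hellas '98}, World Scientific, 2000, 94-117.

\bibitem[Ka1]{Ka1} Katz, N., {\it Gauss sums, Kloosterman sums, and monodromy groups}, Annals of Mathematics Studies 116, Princeton University Press, 1988.

\bibitem[Ka2]{Ka2} Katz, N., Estimates for Soto-Andrade sums, {\it J. Reine Angew. Math.} {\bf 438} (1993), 143-161.

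\bibitem[Ka3]{Ka3} Katz, N., {\it Convolution and equidistribution: Sato-Tate theorems for finite-field Mellin transforms}, Annals of Mathematics Studies 180, Princeton University Press, 2012.

\bibitem[Kr]{Kr} Kr\"amer, T., Characteristic cycles and the microlocal geometry of the Gauss map I, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 55} (2022).

\bibitem[Ku]{Ku} Kuang, J., Eigenfunctions on the finite Poincar\'e plane, arXiv:math/9411217 (1994).

\bibitem[Kn]{Kn} Kunisky, D., Spectral pseudorandomness and the road to improved clique number bounds for Paley graphs, arXiv:2303.16475 (2023).

\bibitem[Ma]{Ma} Massey, D., The Sebastiani-Thom isomorphism in the derived category, {\it Compositio Math.} {\bf 125} (2001), 353-362.

\bibitem[Mc]{Mc} McKay, B., The expected eigenvalue distribution of a large regular graph, {\it Linear Algebra Appl.} {\bf 40} (1981), 203-216.

\bibitem[N]{N} Niederreiter, H., The distribution of values of Kloosterman sums, {\it Arch. Math.} {\bf 56} (1991), 270-277.

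\bibitem[SXT]{SXT} Soloveychik, I., Xiang, Y., and Tarokh, V., Symmetric pseudo-random matrices, {\it IEEE Trans. Inform. Theory} {\bf 64} (2018), 3179-3196.

\bibitem[T1]{T1} Terras, A., {\it Fourier analysis on finite groups and applications}, Cambridge University Press, 1999.

\bibitem[T2]{T2} Terras, A., Survey of spectra of Laplacians on finite symmetric spaces, {\it Experiment. Math.} {\bf 5} (1996), 15-32.

\bibitem[We]{We} Wenzl, H., On sequences of projections, {\it C. R. Math. Rep. Acad. Sci. Canada} {\bf 9} (1987), 5-9.

\end{thebibliography}
\end{document}
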